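\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, bm, fullpage}
\usepackage[round]{natbib}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}
\newtheorem{Prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{Ex}{Example}
\newtheorem{Rmk}{Remark}
\newtheorem{Ass}{Assumption}

\newcommand{\D}{\mathcal{D}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\begin{center}
\LARGE Reliable Frequency Regulation with Vehicle Fleets:\\ The Exact Value of Real-Time Dispatch
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textbf{Problem definition:} An aggregator sells frequency regulation from a fleet of heterogeneous batteries with conversion losses. It must deliver for every frequency trajectory in a functional uncertainty set derived from European legislation. While the trajectory unfolds, it may reallocate the requested power and move energy between batteries. We ask which bids it can guarantee. This is a multistage robust optimization problem with a continuum of stages.
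\textbf{Methodology/results:} We prove that the problem is equivalent to a linear program on a finite scenario tree, for every fleet and without any restriction on the dispatch policy. If all units but one must return to their schedules within the legal recovery time, the program shrinks to a size that is linear in the number of units and in the planning horizon. Without this rule, checking a bid is coNP-hard. For time-invariant fleets, we give the largest deliverable bid in closed form under either of two mild conditions, and we show that perfect foresight would not increase it. Conversion losses enter through a convex hull, which one spare battery suffices to realize, whatever the size of the fleet.
\textbf{Managerial implications:} With the European parameters, real-time dispatch can multiply the guaranteed regulation power of a pool by more than $3.5$. The formula also tells the aggregator what each battery contributes.

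\section{Introduction}

A single electric vehicle is too small to take part in a reserve market. Vehicle-to-grid is therefore offered by aggregators, and the delivery guarantee demanded by the grid operator applies to the pool. The operator does not care which battery responds to a frequency deviation. Nor does it care whether one battery recharges another while the grid is calm. The basic question about a pool is how much regulation power it can guarantee when it uses this freedom fully.

\citet{LVK} translate the European delivery rules \citep{EU17} into a set of continuous-time frequency trajectories with a sliding activation budget. They show that the bidding problem of one vehicle is a linear program, and they extend this result to aggregators that fix the share of each vehicle a day ahead. They point out that a fleet could do better by charging some vehicles while discharging others and by choosing the responding vehicles in real time, but they leave these options outside their model. \citet{LCS} add unrestricted arbitrage for a single device, whose power is again determined by its bids and the signal.

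Real-time dispatch changes the nature of the problem. The unknown is now a map from signal histories to power allocations. The state has one coordinate per battery, and the allocation that prepares best for a further discharge may prepare worst for a charge. Averaging the signal over trading intervals, which is how time is discretized in the models above, is no longer allowed because the average is unknown until the interval is over. We obtain the following results.

\begin{itemize}
\item \emph{Exact discretization with recourse} (Theorem~\ref{th:tree}). For arbitrary heterogeneous and time-varying fleets, a bid can be honored in continuous time if and only if it can be honored on a finite tree of signals with values in $\{-1,0,1\}$. The proof decomposes an arbitrary signal into such scenarios as it arrives. It applies to every convex system of integrators under interval budgets. This confirms, for problems with recourse, the expectation of \citet{LVK} that lossless discretization extends to other continuous-time budget sets.
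\item \emph{A compact linear program} (Theorem~\ref{th:lp}). The legislation also obliges providers to restore their energy reservoirs after an activation. If this is required of all units but one, the optimal bids and an optimal policy follow from a linear program of linear size.
\item \emph{A matching obstruction} (Theorem~\ref{th:hard}). Without the recovery rule, checking a bid is coNP-hard, even for lossless vehicles. Under the exponential time hypothesis, the exponential growth of the tree with the horizon cannot be avoided.
\item \emph{A capacity formula} (Theorem~\ref{th:cap}). For time-invariant fleets with different capacities, ratings and initial states, the largest deliverable bid is the minimum over one scalar price and one sign of a sum of explicit terms, one per battery. The formula is exact if every battery can sustain one activation at full power. It is also exact if the batteries have a common round-trip efficiency and can each undo an activation in the following pause. In both cases a simple policy does as well as a dispatcher who knows the signal in advance.
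\end{itemize}

The closest work concerns the dispatch of heterogeneous storage. For fleets that only discharge, one non-anticipative policy is optimal for all signals, and the feasible signals are known exactly \citep{ETA,ZTECA}. \citet{ZTECA} show that transfers between stores can help. For signals of both signs, they give heuristics and conditions under which these are optimal. \citet{ADS} show that a policy serving all feasible signals need not exist when availability varies, and \citet{LSPV} study the resulting price of causality. The set of signals that a lossless fleet can follow \emph{with foresight} is a generalized polymatroid \citep{MLA}. Aggregate battery models give sufficient conditions for real-time feasibility \citep{HSPV}. The recent model of \citet{EA} excludes simultaneous charging and discharging, and assumes a common efficiency and a common power-to-energy ratio. We need no common ratio, and our conditions are necessary as well as sufficient. To our knowledge, no exact characterization of the deliverable bids was available for heterogeneous pools that both charge and discharge under an activation budget.

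Several of our tools are classical. That extreme scenarios suffice for convex problems in \emph{discrete} time is well known in robust control \citep{SM}. Our scenarios are generated by systematic sampling \citep{Madow}; see \citet{NSW} for online rounding of this kind. The new step is to schedule the scenarios \emph{within} a trading interval before the signal on that interval is known. Theorem~\ref{th:lp} combines this step with interval-valued reachability tubes \citep{BR}, which \citet{MSE} use for a single lossless battery.

We assume that driving patterns and initial states are known, that the aggregator is a price taker, and that degradation and network constraints can be ignored. Section~\ref{sec:problem} states the problem. Sections~\ref{sec:time} and~\ref{sec:lp} treat general fleets, and Section~\ref{sec:cap} treats time-invariant ones. Section~\ref{sec:num} gives examples, and Section~\ref{sec:concl} concludes. All proofs are in the appendix.

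\paragraph{Notation.} We write $[z]^+=\max\{z,0\}$ and $[z]^-=\max\{-z,0\}$. Boldface letters denote vectors indexed by the units of the fleet. All functions of time are Borel measurable, and constraints on power are understood to hold almost everywhere.

\section{Problem Description}\label{sec:problem}

The horizon $\T=[0,T]$ consists of $K$ trading intervals $\T_k=[(k-1)\Delta t,k\Delta t)$. Before time~$0$, the aggregator bids a baseline consumption $x^b_k\in\R$ and a regulation power $x^r_k\ge0$ for each interval. At time $t\in\T_k$, the fleet must then draw the power $x^b_k+\delta(t)x^r_k$ from the grid, where $\delta$ is the normalized frequency deviation. The guarantee covers the uncertainty set of \citet{LVK},
\[
\D=\Big\{\delta:\T\to[-1,1]\;:\;\int_{[t-\Gamma]^+}^t|\delta(t')|\dd t'\le\gamma\quad\forall t\in\T\Big\},
\]
with activation period $\gamma$ and regulation cycle $\Gamma$, where $0<\gamma\le\Gamma\le T$. Their calibration is $\gamma=\Delta t=30$~minutes and $\Gamma=2.5$~hours. We write $\rho=\Gamma/\gamma-1$, which equals~$4$ for these values.

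The fleet consists of units $v\in\V=\{1,\dots,n\}$, which may be vehicles or stationary batteries. Unit~$v$ has efficiencies $\eta^+_v,\eta^-_v\in(0,1]$. Its state-of-charge starts at $y_{v,0}$ and must stay in $[\underline y_v,\bar y_v]$. We denote the product of these intervals by $\Y$ and assume that $\bm y_0\in\Y$. During $\T_k$, the unit uses the power $d_{v,k}\ge0$ for driving, and it can draw at most $P^+_{v,k}\ge0$ from the grid and inject at most $P^-_{v,k}\ge0$. Both ratings vanish while it is unplugged, and $P^-_{v,k}=0$ models a unidirectional charger. A required state-of-charge at time~$T$ can be modeled by a final trip.

An \emph{action} of a unit is a pair $(u,s)$, where $u$ is the power drawn from the grid and $s$ is the power entering the battery. The action is \emph{physical} if $-P^-_{v,k}\le u\le P^+_{v,k}$ and $s=f_v(u)$, where $f_v(u)=\min\{\eta^+_vu,\,u/\eta^-_v\}$. In a fleet, units can take turns charging and discharging without changing the total. We therefore allow all actions in the convex hull of the physical ones,
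\[
\Z_{v,k}=\operatorname{conv}\big\{(0,0),\ (P^+_{v,k},\,\eta^+_vP^+_{v,k}),\ (-P^-_{v,k},\,-P^-_{v,k}/\eta^-_v)\big\},\qquad \Z_k=\prod_{v\in\V}\Z_{v,k}.
\]

A \emph{policy} assigns to each $\delta\in\D$ a trajectory $\bm z(t)=(\bm u(t),\bm s(t))$ with $\bm z(t)\in\Z_k$ for $t\in\T_k$. It must be \emph{non-anticipative}: signals that agree on $[0,t]$ receive trajectories that agree almost everywhere on $[0,t]$. With $\bm d(t)=\bm d_k$ on $\T_k$, a bid $(x^b,x^r)$ is \emph{deliverable} if some policy satisfies, for all $\delta\in\D$,
\begin{equation}\label{eq:deliver}
\sum_{v\in\V}u_v(t)=x^b_k+\delta(t)x^r_k\quad (t\in\T_k,\ k\le K),\qquad
\bm y(t)=\bm y_0+\int_0^t(\bm s-\bm d)\dd t'\in\Y\quad(t\in\T).
\end{equation}
Given energy prices $p^b_k$ and expected regulation prices $p^r_k$, the aggregator solves
\begin{equation}\tag{F}\label{pb:F}
\min\Big\{\Delta t\sum_{k=1}^K\big(p^b_kx^b_k-p^r_kx^r_k\big)\;:\;(x^b,x^r)\text{ is deliverable}\Big\}.
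\end{equation}

For lossless units, every action in $\Z_{v,k}$ is physical. With losses, the convex hull is a relaxation, and for an isolated vehicle the difference matters. For a fleet, it is worth at most one battery. Let $\bar P=\max_{v,k}(P^+_{v,k}+P^-_{v,k})$. A \emph{spare battery} is a permanently connected and initially full unit with both ratings equal to $\bar P$, efficiencies $\eta^\pm_0$, and usable capacity $(1/\eta^-_0-\eta^+_0)\bar PT/2$.

\begin{Prop}[Physical realization]\label{prop:phys}
Consider a policy that delivers a bid, and let $\epsilon>0$. The fleet together with one spare battery has a policy that uses only physical actions and draws exactly the requested power for every $\delta\in\D$. The state-of-charge of every original unit stays within $\epsilon$ of its value under the given policy, and that of the spare battery stays within $\epsilon$ of its usable range.
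\end{Prop}

Thus, all impossibility results below hold for physical fleets as they stand. All constructions carry over to physical fleets at a cost that does not grow with~$n$.

\section{Time Discretization}\label{sec:time}

For a single vehicle, feasibility can be checked one signal at a time. For a fleet it cannot.

\begin{Ex}[Foresight matters]\label{ex:foresight}
Let $\gamma=1$, $\Gamma=1.5$ and $T=2.5$. Take three lossless units with symmetric ratings $1$, $3$ and $4$. Their states start at~$0$ and are bounded in absolute value by $1$, $1$ and $20$. Let $x^b=0$ and $x^r=6$. Consider the two signals that equal $1$ on $[0,1)$, vanish on $[1,1.5)$, and equal $+1$ or $-1$ afterwards. The first activation forces $y_1=y_2=1$, so $y_1\ge1/2$ at the end of the pause. A second positive activation can be served only if $y_1+y_2\le0$ at that time, and it can be served from $(y_1,y_2)=(1/2,-1/2)$, which is reachable. A negative activation can be served only if $y_2\ge0$, and it can be served if the fleet idles during the pause. Each signal can thus be followed, but no policy follows both. \hfill$\Box$
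\end{Ex}

In this section and the next, we use the divisibility assumption of \citet{LVK}.

\begin{Ass}\label{ass:div}
Both $\gamma$ and $\Gamma$ are multiples of $\Delta t$.
\end{Ass}

Let $\Sc_k$ be the set of sequences $\xi\in\{-1,0,1\}^k$ in which every run of at most $\Gamma/\Delta t$ consecutive entries contains at most $\gamma/\Delta t$ nonzero entries. The sets $\Sc_0,\dots,\Sc_K$ form the levels of a tree whose root is the empty sequence. We write $\xi'$ for the parent of the node~$\xi$. Attach to each node a state $\bm y[\xi]$, equal to $\bm y_0$ at the root, and to each other node an action $\bm z[\xi]=(\bm u[\xi],\bm s[\xi])$. Consider the linear constraints
\begin{equation}\tag{F$_K$}\label{pb:tree}
\left.
\begin{aligned}
&\bm z[\xi]\in\Z_k,\qquad \sum_{v\in\V}u_v[\xi]=x^b_k+\xi_kx^r_k\\
&\bm y[\xi]=\bm y[\xi']+\Delta t\,(\bm s[\xi]-\bm d_k)\in\Y
\end{aligned}
\quad\right\}\quad\forall\xi\in\Sc_k,\ k=1,\dots,K.
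\end{equation}

\begin{Th}[Exact discretization with recourse]\label{th:tree}
Under Assumption~\ref{ass:div}, a bid is deliverable if and only if \eqref{pb:tree} is feasible. Hence \eqref{pb:F} is equivalent to a linear program with $O(nK|\Sc_K|)$ variables and constraints.
\end{Th}

The tree favors the aggregator in two ways. It contains only signals that are constant on the trading intervals, and it reveals each interval's signal in advance. Theorem~\ref{th:tree} says that neither advantage has any value.

The idea is to view the fleet as the average of a continuum of virtual fleets, arranged on a circle. Each virtual fleet follows its own path in the tree and takes exactly one step per trading interval. Two pointers start each interval at the same place on the circle. One moves forward at speed $|\delta(t)|/\Delta t$ and gives each virtual fleet it passes a full activation with the sign of $\delta(t)$. The other moves backward at speed $(1-|\delta(t)|)/\Delta t$ and gives each virtual fleet it passes a zero. Whatever the signal does, the pointers meet exactly at the end of the interval. The budget in $\D$ limits how often the first pointer can go around the circle, so every virtual fleet receives an admissible sequence. The real fleet executes the actions of the two virtual fleets under the pointers, weighted by the pointers' speeds.

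\begin{Rmk}[Other systems]
The proof uses only convexity and the budget structure. It holds for any system that is required to satisfy $(\delta(t),\dot{\bm y}(t))\in\mathcal G_k$ on $\T_k$ and $\bm y(t)\in\Y$, where $\mathcal G_k$ and $\Y$ are closed convex sets. It also holds for any family of budgets $\int_{i\Delta t}^{k\Delta t}|\delta|\le g_{ik}\Delta t$ with integers $g_{ik}$, once the tree is defined by the same budgets. The proof turns every feasible discrete-time decision rule into a continuous-time policy. \hfill$\Box$
\end{Rmk}

For the calibration above, $|\Sc_K|=\sum_j2^j\binom{K-4(j-1)}{j}$. This gives $41$ scenarios for a four-hour block and $15{,}001$ for a twelve-hour night, but about $10^8$ for a full day. Long horizons require more structure.

\section{Linear Programming Reformulation}\label{sec:lp}

Article~156(13) of the European regulation gives providers two hours to recover their energy reservoirs after an alert state \citep{EU17}. \citet{LVK} use this clause to set $\Gamma-\gamma$, but they do not require the recovery itself. We encode it as follows. A policy is \emph{restoring} if, for every unit $v\neq1$, the state $y_v(t)$ takes the value it would have under the zero signal whenever $\delta$ vanishes on $[[t-(\Gamma-\gamma)]^+,t]$. In other words, each of these units is back on a schedule of the aggregator's choosing after a quiet spell of length $\Gamma-\gamma$. Unit~$1$ is exempt because the net regulation energy has to end up somewhere. It may represent a stationary battery or, with a large capacity, a plant that is not energy-limited.

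Let $\gamma=\Delta t$, so that $\rho$ is an integer, and let $\rho\ge1$. Every scenario is then a concatenation of the \emph{blocks}
\[
(0),\qquad(+1,0,\dots,0),\qquad(-1,0,\dots,0),
\]
where the last two contain $\rho$ zeros and the final block may be cut off at the horizon. A \emph{plan} for a block $(\omega_1,\dots,\omega_L)$ from a state $\bm y^0$ at time $k\Delta t$ consists of actions $\bm z^l=(\bm u^l,\bm s^l)$ and states $\bm y^l$ with
\[
\bm z^l\in\Z_{k+l},\qquad\sum_{v\in\V}u^l_v=x^b_{k+l}+\omega_lx^r_{k+l},\qquad\bm y^l=\bm y^{l-1}+\Delta t\,(\bm s^l-\bm d_{k+l})\in\Y
\]
for $l=1,\dots,\min\{L,K-k\}$. For $k=0,\dots,K$, introduce decision variables $\hat y_{v,k}$ for $v\ne1$ and $\alpha_k\le\beta_k$. They define the segment
\[
\mathcal I_k=\{\bm y:\ \alpha_k\le y_1\le\beta_k,\ \ y_v=\hat y_{v,k}\ \ \forall v\neq1\}.
\]
Consider the constraints
\begin{equation}\tag{F$'_K$}\label{pb:lp}
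\parbox{0.84\textwidth}{$\bm y_0\in\mathcal I_0$, and for every $k<K$, both endpoints of $\mathcal I_k$ and all three blocks, there is a plan for the block from the endpoint at time $k\Delta t$. If the block has length $L\le K-k$, then the plan ends in $\mathcal I_{k+L}$.}
\end{equation}
These constraints are jointly linear in the bids, the segments and the $6K$ plans.

\begin{Th}[Compact reformulation]\label{th:lp}
Let Assumption~\ref{ass:div} hold with $\gamma=\Delta t<\Gamma$. A bid is deliverable by a restoring policy if and only if \eqref{pb:lp} is feasible. The best such bid solves a linear program with $O(nK\Gamma/\gamma)$ variables and constraints.
\end{Th}

The theorem allows arbitrary efficiencies, chargers and driving patterns, as well as baselines of either sign. For $n=1$, every policy is restoring. By convexity, a fleet of identical vehicles is equivalent to a single scaled unit, so the theorem also solves \eqref{pb:F} for such fleets without any recovery rule. For heterogeneous fleets, the rule cannot simply be dropped.

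\begin{Th}[Hardness]\label{th:hard}
Deciding whether a given bid is deliverable is coNP-hard, even if $\gamma=\Delta t$, $\Gamma=5\Delta t$, $x^b=0$ and all units are lossless. Under the exponential time hypothesis, it cannot be decided in time $2^{o(K)}$ times a polynomial in the input size.
\end{Th}

As $|\Sc_K|\le3^K$, Theorem~\ref{th:tree} matches this bound up to the constant in the exponent.

\section{The Regulation Capacity of a Fleet}\label{sec:cap}

The hard instances exploit changing availability. We now consider fleets that remain connected throughout the delivery period. We need neither Assumption~\ref{ass:div} nor a recovery rule.

\begin{Ass}\label{ass:stat}
There is no driving, the ratings $P^\pm_v$ are constant with $P^+_v+P^-_v>0$, and the bid is $x^b=0$ and $x^r=x$ throughout. Moreover, $\Gamma>\gamma$, $m=\lceil T/\Gamma\rceil\ge2$ and $T\ge(m-1)\Gamma+\gamma$.
\end{Ass}

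The last inequality is automatic if $\gamma$ divides $\Gamma$ and $T$. The horizon accommodates $m$ full activations of total length $A=m\gamma$, separated by pauses of total length $B=(m-1)\rho\gamma$.

Fix a unit and omit its index. Let $h=\bar y-y_0$ be its headroom. Its action set is
\begin{equation}\label{eq:Z}
\{(u,s):-P^-\le u\le P^+,\ \ \kappa u-\ell\le s\le f(u)\},\qquad
\kappa=\frac{\eta^+P^++P^-/\eta^-}{P^++P^-},\quad\ell=(\kappa-\eta^+)P^+.
\end{equation}
Here $\ell\ge0$ is the power the unit can dissipate at zero net consumption. For absorbing ($\sigma=+$) and supplying ($\sigma=-$), define the available energy $E^\sigma$, the power $Q^\sigma$ that can be sustained over a first activation, and the transfer efficiency $e^\sigma$ by
\begin{align*}
E^+&=\frac{h+\ell(A+B)}{\kappa},& Q^+&=\min\Big\{P^+,\frac{h+\ell\gamma}{\kappa\gamma}\Big\},& e^+&=1,\\
E^-&=\eta^-(y_0-\underline y),& Q^-&=\min\Big\{P^-,\frac{E^-}{\gamma}\Big\},& e^-&=\eta^+\eta^-.
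\end{align*}
Note that $E^\sigma\ge\gamma Q^\sigma$. Next, set
\[
O^\sigma=\min\{E^\sigma,AQ^\sigma\},\quad
S^\sigma=\min\{[E^\sigma-AQ^\sigma]^+,BP^\sigma\},\quad
N^\sigma=\min\{[AQ^\sigma-E^\sigma]^+,e^\sigma BP^{-\sigma}\}.
\]
The unit can contribute the energy $O^\sigma$ on its own. It has a surplus $S^\sigma$ that it can hand over during the pauses, and it could contribute a further $N^\sigma$ with the help of others. At most one of $S^\sigma$ and $N^\sigma$ is positive. Restoring the index, we define
\begin{equation}\label{eq:cap}
C^\sigma_v(\lambda)=O^\sigma_v+\lambda S^\sigma_v+\Big[1-\frac{\lambda}{e^\sigma_v}\Big]^+N^\sigma_v,\qquad
x^\star=\frac1A\,\min_{\sigma\in\{+,-\}}\ \min_{0\le\lambda\le1}\ \sum_{v\in\V}C^\sigma_v(\lambda).
\end{equation}
The variable $\lambda$ is the price of energy during a pause relative to its price during an activation. The inner minimum is attained at $0$ or at one of the $e^\sigma_v$, so $x^\star$ can be computed by sorting.

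\begin{Th}[Capacity formula]\label{th:cap}
Under Assumption~\ref{ass:stat}, every bid $x\in[0,x^\star]$ is deliverable. Suppose in addition that one of the following conditions holds.
\begin{enumerate}
\item[(i)] Every unit can sustain one activation at full power: $\bar y_v-y_{v,0}\ge\gamma\eta^+_vP^+_v$ and $y_{v,0}-\underline y_v\ge\gamma P^-_v/\eta^-_v$.
\item[(ii)] All units have the same round-trip efficiency $\eta=\eta^+_v\eta^-_v$ and satisfy $\rho P^-_v\ge P^+_v$ and $\eta\rho P^+_v\ge P^-_v$.
\end{enumerate}
Then no bid $x>x^\star$ is deliverable. For such a bid, some signal in $\D$ cannot be followed even if it is announced in advance.
\end{Th}

Condition~(i) allows arbitrary efficiencies and ratings. For the nominal vehicle of \citet{LVK}, it asks for about $3$\,kWh of headroom and $4.1$\,kWh above the minimum state-of-charge. Condition~(ii) allows arbitrary capacities and initial states, so it covers very fast devices and nearly full or empty batteries. With symmetric ratings and $\rho=4$, it holds for every common round-trip efficiency of at least $25\%$. With symmetric ratings and no losses, it reduces to $\Gamma\ge2\gamma$. Example~\ref{ex:foresight} shows that foresight can matter when both conditions fail.

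The optimal policy uses four fixed allocations: one for activations of each sign, and one for rebalancing after each. It splits the requested power in fixed proportions and keeps a queue of past activations. Whenever $|\delta|<1$, it uses the free time to rebalance on behalf of the oldest activation in the queue. The budget in $\D$ ensures that the queue never holds more than one full activation.

\begin{Rmk}[Sharing the revenue]
Let $(\sigma,\lambda)$ attain the minimum in~\eqref{eq:cap}, and credit unit~$v$ with $C^\sigma_v(\lambda)/A$. The credits add up to $x^\star$. Under (i) or (ii), Theorem~\ref{th:cap} also applies to every subfleet, whose capacity is therefore at most the sum of its credits. As in linear production games \citep{Owen}, no group of owners gains by forming its own pool. \hfill$\Box$
\end{Rmk}

\section{Numerical Examples}\label{sec:num}

The following numbers are evaluations of~\eqref{eq:cap} with $T=24$\,h, $\gamma=0.5$\,h and $\Gamma=2.5$\,h. Thus $m=10$, $A=5$\,h and $B=18$\,h.

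\paragraph{Pooling fast and slow units.} Consider lossless units with symmetric ratings $P_v$ that start at a distance $E_v$ from both state-of-charge bounds. For $\Gamma\ge2\gamma$, Theorem~\ref{th:cap} gives
\[
x^\star=\min\Big\{\sum_{v\in\V}\min\Big\{P_v,\frac{E_v}{\gamma}\Big\},\ \ \frac1A\sum_{v\in\V}\min\{E_v,(A+B)P_v\}\Big\}.
\]
If the shares are fixed in advance, unit~$v$ can absorb at most $\min\{E_v,AP_v\}$ over $m$ activations, and the capacity is $\sum_v\min\{P_v,E_v/A\}$. A slow unit with $(P,E)=(1\,\text{MW},23\,\text{MWh})$ and a fast unit with $(4\,\text{MW},2\,\text{MWh})$ can guarantee $1.4$\,MW with fixed shares and $5$\,MW with real-time dispatch, which is $3.57$ times as much.

For such fleets, the ratio never exceeds $(A+B)/A<\Gamma/\gamma$. The two units $(1,A+B)$ and $(\rho,\rho\gamma)$ attain the ratio $(1+\rho)/(1+\rho/m)$, which tends to $\Gamma/\gamma$ as $m$ grows. The largest possible gain from real-time dispatch is therefore the inverse of the activation ratio.

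\paragraph{Pooling identical vehicles.} The nominal vehicle of \citet{LVK} has a $7$\,kW charger, a usable range of $30$\,kWh and $\eta^\pm=0.85$. Suppose that it stays plugged in, has no baseline and starts from its best initial state. In isolation, it can guarantee $30/(5(0.85+1/0.85))\approx2.96$\,kW. In a fleet, condition~(ii) holds, the best headroom is $1.85$\,kWh, and~\eqref{eq:cap} gives $4.79$\,kW per vehicle. This is $62\%$ more. The spare battery of Proposition~\ref{prop:phys} needs $14$\,kW and $55$\,kWh for any number of vehicles. The gain arises because a nearly full fleet can dispose of energy by cycling it between vehicles, and it must be weighed against the wasted energy and the wear.

\section{Conclusions}\label{sec:concl}

The bids that a fleet can guarantee under real-time dispatch form a polyhedron with an explicit finite description, although the signal and the policy both evolve in continuous time. The description is necessarily hard to use in general. It becomes a small linear program under the recovery rule, and it becomes a formula for broad classes of time-invariant fleets.

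Aggregators can gain much by combining fast and slow batteries and rebalancing them between activations. Under the conditions of Theorem~\ref{th:cap}, frequency forecasts cannot add to the guaranteed capacity. For regulators, the recovery time matters in two ways. It bounds the gain from pooling, and enforcing it makes the bids of any fleet easy to verify.

We have not determined the exact complexity class of the general problem, nor a formula for time-invariant fleets that satisfy neither condition of Theorem~\ref{th:cap}. Uncertain driving patterns and a backtest on market data are also left for future work.

\appendix
\section{Proofs}

\begin{proof}[Proof of Proposition~\ref{prop:phys}]
We combine the rounding of a basic solution with extremal aiming \citep{KS}. Fix $t\in\T_k$, and let $c^+_v$ and $c^-_v$ be the charging and discharging vertices in the definition of $\Z_{v,k}$. The action of the given policy can be written, measurably, as
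\[
\theta_v\,\nu_vc^+_v+(1-\theta_v)\,\nu_vc^-_v\qquad\text{with }\theta_v,\nu_v\in[0,1].
\]
Both $\nu_vc^+_v$ and $\nu_vc^-_v$ are physical. Replacing $\bm\theta$ with some $\bm b\in\{0,1\}^n$ therefore yields physical actions. It changes the total power by $\mu=\sum_vw_v(b_v-\theta_v)$, where $w_v=\nu_v(P^+_{v,k}+P^-_{v,k})\le\bar P$. Let $g(\bm b)\in\R^{n+1}$ collect $\mu$ and the changes in $s_1,\dots,s_n$. This vector is linear in $\bm b-\bm\theta$, and its norm is at most a constant~$M$ that depends only on the fleet.

For every $q\in\R^{n+1}$, there is a binary $\bm b$ with $|\mu|\le\bar P$ and $q^\top g(\bm b)\le0$. To see this, minimize $q^\top g(\bm b)$ over $\bm b\in[0,1]^n$ subject to $\mu=0$. The minimum is nonpositive because $\bm\theta$ is feasible. It is attained at a vertex, which has at most one fractional coordinate. Round this coordinate in a direction that does not increase the objective.

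Fix a step length $\tau>0$, and let $G(t)$ be the integral of $g$ up to time~$t$. For $t\in[j\tau,(j+1)\tau)$, use the lexicographically first such $\bm b$ for $q=G(j\tau)$. This rule is measurable and non-anticipative. It gives $\|G(t)\|^2\le\|G(j\tau)\|^2+M^2\tau^2$ for $t\in[j\tau,(j+1)\tau]$. Hence $\|G(t)\|\le\epsilon':=M\sqrt{\tau(T+\tau)}$ for all $t$ and all $\delta$. In particular, the states of the original units change by at most $\epsilon'$.

The spare battery draws the power $-\mu(t)$, which makes the total exact. By time~$t$, its state has changed by
\[
-\eta^+_0\int_0^t\mu\dd t'-\Big(\frac1{\eta^-_0}-\eta^+_0\Big)\int_0^t[\mu]^+\dd t'.
\]
Since $|\int_0^t\mu|\le\epsilon'$ and $\int_0^t[\mu]^+=\frac12\int_0^t(|\mu|+\mu)\le(\bar PT+\epsilon')/2$, it leaves its usable range by at most $\epsilon'/\eta_0^-$. Choosing $\tau$ small enough completes the proof.
\end{proof}

The next proofs measure time by the amount of activation. For $\delta\in\D$ and $0\le\alpha\le a(T)$, let
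\[
a(t)=\int_0^t|\delta(t')|\dd t',\qquad t_\alpha=\min\{t:a(t)\ge\alpha\},\qquad\chi(\alpha)=\sgn\delta(t_\alpha).
\]
The restriction of $\chi$ to $[0,a(t)]$ depends only on the signal up to time~$t$. We repeatedly use the substitution rule $\int_{t_1}^{t_2}\phi(b(t))\dot b(t)\dd t=\int_{b(t_1)}^{b(t_2)}\phi(\alpha)\dd\alpha$, which is valid for bounded Borel functions $\phi$ and monotone Lipschitz functions $b$.

\begin{lem}\label{lem:clock}
For almost every $t$ with $\delta(t)\ne0$, we have $\chi(a(t))=\sgn\delta(t)$ and $a(t')>a(t)$ for all $t'>t$.
\end{lem}

\begin{proof}
There are at most countably many maximal closed intervals of positive length on which $a$ is constant, and $\delta$ vanishes almost everywhere on their union. For $t$ outside this union, $t$ is the only time at which $a$ takes the value $a(t)$. Both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:tree}]
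We choose the unit of time so that $\Delta t=1$.

\emph{Necessity.} For $\xi\in\Sc_K$, let $\delta^\xi$ equal $\xi_k$ on $\T_k$. The integral of $|\delta^\xi|$ over $[[t-\Gamma]^+,t]$ is affine in $t$ between integers and at most $\gamma$ at integers, so $\delta^\xi\in\D$. Given a policy that delivers the bid, let $\bm z[\xi_1,\dots,\xi_k]$ be the average over $\T_k$ of its response to $\delta^\xi$. By non-anticipativity, this average does not depend on the later entries of~$\xi$. It lies in the convex set $\Z_k$ and satisfies the power balance. The resulting node states are the policy's states at integer times, which lie in $\Y$. Thus \eqref{pb:tree} is feasible.

\emph{Sufficiency.} Fix a solution of \eqref{pb:tree} and a signal $\delta\in\D$.

\emph{Step 1: the scenarios.} The interval $[a(k-1),a(k))$ has length at most one. For $\theta\in\R$, it therefore contains at most one point $\alpha$ of $\theta+\mathbb Z$. Set $\xi_k(\theta)=\chi(\alpha)$ if there is such a point, and $\xi_k(\theta)=0$ otherwise. The sequence $\xi^k(\theta)=(\xi_1(\theta),\dots,\xi_k(\theta))$ is $1$-periodic in $\theta$ and depends only on the signal up to time~$k$.

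If $0<k-i\le\Gamma$, then $a(k)-a(i)\le\gamma$. As $\gamma$ is an integer, $[a(i),a(k))$ contains at most $\gamma$ points of $\theta+\mathbb Z$. Hence at most $\gamma$ of the entries $\xi_{i+1}(\theta),\dots,\xi_k(\theta)$ are nonzero. This shows that $\xi^k(\theta)\in\Sc_k$ for all $\theta$ and~$k$.

\emph{Step 2: the policy.} For $t\in[k-1,k]$, let $b(t)=a(t)+k-t$. This function is nonincreasing with $\dot b=-(1-|\delta|)$, $b(k-1)=a(k-1)+1$ and $b(k)=a(k)$. On $\T_k$, define
\begin{equation}\label{eq:policy}
\bm z(t)=|\delta(t)|\;\bm z\big[\xi^{k-1}(a(t)),\,\sgn\delta(t)\big]+(1-|\delta(t)|)\;\bm z\big[\xi^{k-1}(b(t)),\,0\big],
\end{equation}
with the convention that $\bm z[\cdot]=0$ for sequences outside the tree. The right-hand side depends only on the signal up to time~$t$.

By Lemma~\ref{lem:clock}, almost every $t\in\T_k$ with $\delta(t)\ne0$ satisfies $a(t)\in[a(k-1),a(k))$ and $\xi_k(a(t))=\sgn\delta(t)$. For these $t$, the first sequence in~\eqref{eq:policy} is the node $\xi^k(a(t))$. Similarly, almost every $t\in\T_k$ with $|\delta(t)|<1$ satisfies $b(t)\in[a(k),a(k-1)+1)$ and therefore $\xi_k(b(t))=0$. For these $t$, the second sequence is the node $\xi^k(b(t))$. Consequently, $\bm z(t)\in\Z_k$ by convexity, and
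\[
\sum_{v\in\V}u_v(t)=|\delta(t)|\big(x^b_k+\sgn\delta(t)\,x^r_k\big)+(1-|\delta(t)|)\,x^b_k=x^b_k+\delta(t)x^r_k
\]
almost everywhere.

\emph{Step 3: the state.} Let $J(t)=[a(k-1),a(t))\cup[b(t),a(k-1)+1)$. The sets $J(t)$ and $[a(t),b(t))$ partition an interval of length one. We claim that
\begin{equation}\label{eq:state}
\bm y(t)=\int_{J(t)}\bm y[\xi^k(\theta)]\dd\theta+\int_{a(t)}^{b(t)}\bm y[\xi^{k-1}(\theta)]\dd\theta\qquad\forall t\in[k-1,k].
\end{equation}
Suppose that $\bm y(k-1)$ is the integral of $\bm y[\xi^{k-1}(\theta)]$ over one period, which is true for $k=1$. Step~2 and the substitution rule, applied to $a$ and to $b$, give
\[
\bm y(t)-\bm y(k-1)=\int_{J(t)}\big(\bm s[\xi^k(\theta)]-\bm d_k\big)\dd\theta=\int_{J(t)}\big(\bm y[\xi^k(\theta)]-\bm y[\xi^{k-1}(\theta)]\big)\dd\theta.
\]
This proves~\eqref{eq:state}. As $a(k)=b(k)$, it also yields the induction hypothesis for the next interval. By~\eqref{eq:state}, $\bm y(t)$ is an average of node states, so it lies in~$\Y$. The bid is therefore deliverable.

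Finally, the tree has at most $K|\Sc_K|$ nodes besides the root, and each carries $O(n)$ variables and constraints.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:lp}]
Again let $\Delta t=1$, so that $\gamma=1$ and $\Gamma-\gamma=\rho$. Call a node $\xi\in\Sc_k$ \emph{rested} if its last $\min\{\rho,k\}$ entries vanish. The rested nodes are exactly the concatenations of complete blocks. Each of them can be continued by any of the three blocks.

\emph{Necessity.} Given a restoring policy, construct a solution of \eqref{pb:tree} as in the previous proof. All rested nodes in $\Sc_k$ have the same state in every coordinate $v\ne1$. Call it $\hat y_{v,k}$, and let $\alpha_k$ and $\beta_k$ be the smallest and the largest first coordinate among these nodes. Each endpoint of $\mathcal I_k$ is then the state of a rested node. Continuing this node by a block gives a plan. If the block is complete, the plan ends at a rested node and thus in the required segment. Hence \eqref{pb:lp} is feasible.

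\emph{Sufficiency.} Given a solution of \eqref{pb:lp}, we build a solution of \eqref{pb:tree} in which every rested node in $\Sc_k$ has its state in $\mathcal I_k$. This holds at the root. At a rested node, write the state as a convex combination of the endpoints of $\mathcal I_k$. The next entry of the scenario identifies the next block. Along this block, use the same convex combination of the two plans that start at the endpoints. By convexity, the result is a plan, and it ends in the required segment. As every scenario splits uniquely into blocks, this defines a solution on the whole tree.

The policy~\eqref{eq:policy} then delivers the bid, and it remains to show that it is restoring. Set $a(t)=0$ for $t<0$, and regard entries with nonpositive indices as zero. Let $t\in[k-1,k]$, and suppose that $\delta$ vanishes on $[[t-\rho]^+,t]$. Then $a$ equals a constant $\alpha$ on $[t-\rho,t]$. This interval contains $[k-\rho,k-1]$. Hence $\xi_l(\theta)=0$ for all $\theta$ and $k-\rho<l<k$, and $J(t)=[b(t),\alpha+1)$.

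For $\theta\in J(t)$, we have $\xi_k(\theta)=0$ because $b(t)\ge a(k)$. Thus $\xi^k(\theta)$ is rested. Next, $a$ is $1$-Lipschitz, so
\[
a(k-\rho-1)\ge a(t-\rho)-(t-k+1)=b(t)-1.
\]
The interval $[a(k-\rho-1),a(k-\rho))$ is therefore contained in $J(t)-1$. It follows that $\xi_{k-\rho}(\theta)=0$ for all $\theta\in[a(t),b(t))$, so $\xi^{k-1}(\theta)$ is rested for these~$\theta$. Equation~\eqref{eq:state} now gives
\[
y_v(t)=(t-k+1)\,\hat y_{v,k}+(k-t)\,\hat y_{v,k-1}\qquad\forall v\ne1.
\]
This value does not depend on the signal, so the policy is restoring. The size bound holds because there are $6K$ plans with at most $\rho+1$ steps each.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:hard}]
Let $\Delta t=1$. Consider a loopless multigraph with $L$ edges and no isolated vertices, and an integer $q\ge1$. Deciding whether some cut has more than $q$ edges is NP-hard \citep{GJS}. Under the exponential time hypothesis, it cannot be done in time $2^{o(L)}$, by the sparsification lemma \citep{IPZ} and the standard linear-size reduction from 3-SAT.

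Let $K=6L+2$. Each vertex $v$ becomes a lossless vehicle with range $[0,2\deg v]$ and initial state $\deg v$. If the $j$-th edge joins $v$ and $v'$, then only $v$ is connected in interval $6j-5$ and only $v'$ is connected in interval $6j-4$, with both ratings equal to~$1$. We set $x^r=1$ in these intervals and $x^r=0$ in all others. In interval $6L+1$, every vehicle is connected with $P^+=q/2$ and $P^-=0$. One further lossless unit is connected only in this interval. It is initially full and has capacity $q/2$, with $P^-=q/2$ and $P^+=0$. In interval $6L+2$, vehicle $v$ consumes $(\deg v)/2$ for driving. There are no other connections or trips.

We apply Theorem~\ref{th:tree}. In the first $6L$ intervals, all actions are forced by the power balance. A scenario $\xi$ withdraws a net amount $n_v(\xi)\in[-\deg v,\deg v]$ from vehicle~$v$, so no bound is violated. In interval $6L+1$, these amounts are known. Vehicle $v$ can make its trip if and only if it receives at least $[n_v(\xi)-(\deg v)/2]^+$, and receiving exactly this amount does not overfill it. The vehicles can receive $q/2$ in total. Hence the bid is deliverable if and only if
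\begin{equation}\label{eq:cut}
\max_{U}\ \max_{\xi\in\Sc_K}\ \sum_{v\in U}\Big(n_v(\xi)-\frac{\deg v}{2}\Big)\le\frac q2,
\end{equation}
where $U$ ranges over all sets of vertices.

The two intervals of an edge are adjacent, so at most one of them is activated. Intervals of different edges are at least five apart, so any choice of one interval per edge is admissible. The largest value of $\sum_{v\in U}n_v(\xi)$ is thus the number of edges that touch~$U$. If $i(U)$ edges lie inside $U$ and $c(U)$ edges leave it, the inner maximum in~\eqref{eq:cut} equals
\[
i(U)+c(U)-\tfrac12\big(2i(U)+c(U)\big)=\tfrac12c(U).
\]
The bid is therefore deliverable if and only if no cut has more than $q$ edges. As $K=6L+2$, both claims follow.
\end{proof}

For Theorem~\ref{th:cap}, we first construct a policy from four fixed allocations. We identify $\sigma\in\{+,-\}$ with $\pm1$, and we write $\Z$ for the action set of the fleet.

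\begin{lem}\label{lem:queue}
Let Assumption~\ref{ass:stat} hold. Suppose that for each $\sigma\in\{+,-\}$ there are actions $\bm z^\sigma=(\bm u^\sigma,\bm s^\sigma)$ and $\tilde{\bm z}^\sigma=(\tilde{\bm u}^\sigma,\tilde{\bm s}^\sigma)$ in $\Z$ with $\sum_vu^\sigma_v=\sigma x$, $\sum_v\tilde u^\sigma_v=0$ and
\begin{equation}\label{eq:signs}
\sigma\bm s^\sigma\ge0,\qquad\sigma(\bm s^\sigma+\rho\tilde{\bm s}^\sigma)\ge0,\qquad\bm y_0+A\bm s^\sigma+B\tilde{\bm s}^\sigma\in\Y.
\end{equation}
Then the bid $x$ is deliverable.
\end{lem}

\begin{proof}
Fix $\delta\in\D$, and let $i(t)=t-a(t)$ be the cumulative idle time. We first show that
\begin{equation}\label{eq:idle}
i(t)-i(t')\ge\rho\,\big(a(t)-a(t')-\gamma\big)\qquad\forall t'\le t.
\end{equation}
This is clear if $a(t)=a(t')$. Otherwise, choose the integer $j\ge0$ with $j\gamma<a(t)-a(t')\le(j+1)\gamma$. An interval of length at most $j\Gamma$ contains at most $j\gamma$ of activation. Thus $t>t'+j\Gamma$, and $[t',t'+j\Gamma]$ contains at least $j(\Gamma-\gamma)=\rho j\gamma$ of idle time. This proves~\eqref{eq:idle}.

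The amount of activation that has been rebalanced by time $t$ is defined as the output of a fluid queue \citep[cf.][]{LT},
\[
p(t)=\min\Big\{(m-1)\gamma,\ \ \min_{0\le t'\le t}\Big(a(t')+\frac{i(t)-i(t')}{\rho}\Big)\Big\}.
\]
We have $p(0)=0$ and $p\le a$. The function $p$ is nondecreasing, and its increments are at most those of $i/\rho$. Hence $0\le\rho\dot p\le1-|\delta|$ almost everywhere. Moreover, \eqref{eq:idle} and $a(T)\le m\gamma$ imply that $a-p\le\gamma$. Set $\bm z^0=\tilde{\bm z}^0=0$ and use the policy
\[
\bm z(t)=|\delta(t)|\,\bm z^{\sgn\delta(t)}+\rho\,\dot p(t)\,\tilde{\bm z}^{\chi(p(t))}.
\]
It is non-anticipative because $p\le a$. Its actions lie in $\Z$ because $\Z$ is convex and contains~$0$. The total power is $\delta(t)x$. By Lemma~\ref{lem:clock} and the substitution rule,
\[
\bm y(t)-\bm y_0=\int_0^{p(t)}\big(\bm s^{\chi(\alpha)}+\rho\tilde{\bm s}^{\chi(\alpha)}\big)\dd\alpha+\int_{p(t)}^{a(t)}\bm s^{\chi(\alpha)}\dd\alpha.
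\]
The two ranges of integration have lengths at most $(m-1)\gamma$ and $\gamma$. By the sign conditions in~\eqref{eq:signs}, the right-hand side is componentwise at most
\[
(m-1)\gamma(\bm s^++\rho\tilde{\bm s}^+)+\gamma\bm s^+=A\bm s^++B\tilde{\bm s}^+.
\]
Likewise, it is at least $A\bm s^-+B\tilde{\bm s}^-$. The last condition in~\eqref{eq:signs} gives $\bm y(t)\in\Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:cap}]
Fix $\sigma$ and let $x^\sigma=\frac1A\min_{0\le\lambda\le1}\sum_vC^\sigma_v(\lambda)$. We omit the superscript $\sigma$ on $E,Q,e,O,S,N,C$, and we omit the index $v$ when discussing a single unit.

\emph{Step 1: allocating energy.} Linear programming duality gives
\[
\max_{\bm\theta\in[0,1]^n}\Big\{\sum_v\theta_vN_v:\ \sum_v\frac{\theta_vN_v}{e_v}\le\sum_vS_v\Big\}=\min_{\lambda\ge0}\sum_v\Big(\lambda S_v+\Big[1-\frac\lambda{e_v}\Big]^+N_v\Big).
\]
We may restrict $\lambda$ to $[0,1]$ because $e_v\le1$. Take an optimal $\bm\theta$, and choose $\theta_0\in[0,1]$ with $\theta_0\sum_vS_v=\sum_v\theta_vN_v/e_v$. Set
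\[
X_v=O_v+\theta_vN_v,\qquad Y_v=\theta_0S_v-\theta_vN_v/e_v.
\]
Then $\sum_vX_v=Ax^\sigma$ and $\sum_vY_v=0$. Each unit satisfies $0\le X\le AQ$ and $-BP^{-\sigma}\le Y\le BP^\sigma$, and it is of one of two types:
\begin{enumerate}
\item[(a)] $E>AQ$, in which case $X=AQ$, $Y\ge0$ and $X+Y\le E$;
\item[(b)] $E\le AQ$, in which case $Y\le0$ and $X+eY=E$.
\end{enumerate}

\emph{Step 2: constructing the actions.} Let $u=\sigma X/A$ and $\tilde u=\sigma Y/B$. These powers respect the ratings, and they sum over the fleet to $\sigma x^\sigma$ and to $0$. We now choose $s$ and $\tilde s$ that satisfy~\eqref{eq:signs}, using the identity
\begin{equation}\label{eq:drift}
(m-1)\gamma\,(s+\rho\tilde s)=As+B\tilde s-\gamma s.
\end{equation}

For $\sigma=-$, take $s=f(u)\le0$ and $\tilde s=f(\tilde u)$. For type~(a), we have $\tilde s\le0$ and $As+B\tilde s=-(X+Y)/\eta^-\ge\underline y-y_0$, so~\eqref{eq:signs} holds. For type~(b), we have $As+B\tilde s=-(X+eY)/\eta^-=\underline y-y_0$. We also have $\gamma s\ge-\gamma Q/\eta^-\ge\underline y-y_0$. Thus $s+\rho\tilde s\le0$ by~\eqref{eq:drift}, and~\eqref{eq:signs} holds again.

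For $\sigma=+$, take $s=\kappa u-\ell$ and $\tilde s=\min\{f(\tilde u),(h-As)/B\}$. Both types satisfy $X+Y\le E$, which is equivalent to $(h-As)/B\ge\kappa\tilde u-\ell$. Hence both actions lie in the set~\eqref{eq:Z}. By construction, $As+B\tilde s\le h$, and $u\le Q$ implies that $\gamma s\le h$. For type~(a), we have $s=\kappa Q-\ell=\min\{\eta^+P^+,h/\gamma\}\ge0$. Either $\tilde s=f(\tilde u)\ge0$, or $As+B\tilde s=h$. In both cases $s+\rho\tilde s\ge0$, in the second by~\eqref{eq:drift}. For type~(b), we have $X+Y=E$. Hence $\tilde s=\kappa\tilde u-\ell\le0$ and $As+B\tilde s=h$. This gives $s\ge0$ and, by~\eqref{eq:drift}, $s+\rho\tilde s\ge0$. In all cases $0\le As+B\tilde s\le h$, so~\eqref{eq:signs} holds.

If $0<x\le x^\star$, multiply the actions for each $\sigma$ by $x/x^\sigma\le1$. They remain in $\Z$ and still satisfy~\eqref{eq:signs}, so $x$ is deliverable by Lemma~\ref{lem:queue}. The bid $x=0$ is trivially deliverable.

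\emph{Step 3: upper bounds.} Let $\delta=\sigma$ on the intervals $[j\Gamma,j\Gamma+\gamma)$ for $j=0,\dots,m-1$, and let $\delta=0$ elsewhere. This signal lies in $\D$. Suppose that some trajectory of actions satisfies~\eqref{eq:deliver} for this signal and the bid~$x$. We do not assume that it comes from a policy.

Now let $X_v$ and $Y_v$ be the integrals of $\sigma u_v$ over the $m$ activations and over the $m-1$ pauses between them. Then $\sum_vX_v=Ax$ and $\sum_vY_v=0$. Each unit satisfies
\begin{equation}\label{eq:XY}
X\le AP^\sigma,\qquad-BP^{-\sigma}\le Y\le BP^\sigma,\qquad X+Y\le E,\qquad X+eY\le E.
\end{equation}
For $\sigma=+$, the last two inequalities coincide and follow by integrating $s\ge\kappa u-\ell$ over $[0,A+B]$. For $\sigma=-$, they follow by integrating $\eta^-s\le u$ over the activations and either $\eta^-s\le u$ or $\eta^-s\le eu$ over the pauses. The same argument on $[0,\gamma]$ shows that the average of $\sigma u$ over the first activation is at most~$Q$. Therefore
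\begin{equation}\label{eq:first}
x\le\sum_vQ_v.
\end{equation}

Let $\bar O,\bar S,\bar N,\bar C$ be defined like $O,S,N,C$ with $P^\sigma$ in place of $Q$. We claim that $X+\lambda Y\le\bar C(\lambda)$ for all $\lambda\in[0,1]$. If $E\ge AP^\sigma$, then~\eqref{eq:XY} gives $X\le\bar O$ and $X+Y\le\bar O+\bar S$. A convex combination of these inequalities proves the claim. If $E<AP^\sigma$, then $\bar O=E$ and $\bar S=0$, and~\eqref{eq:XY} gives
\[
X\le\min\{AP^\sigma,\,E+eBP^{-\sigma}\}=E+\bar N.
\]
For $\lambda<e$, combine this inequality and $X+eY\le E$ with weights $1-\lambda/e$ and $\lambda/e$. For $\lambda\ge e$, note that $X+\lambda Y$ lies between $X+eY$ and $X+Y$, both of which are at most~$E$. This proves the claim. Summing over the fleet yields
\begin{equation}\label{eq:upper}
Ax\le\sum_v\bar C_v(\lambda)\qquad\forall\lambda\in[0,1].
\end{equation}

\emph{Step 4: the bounds match.} Under condition~(i), $Q=P^\sigma$ for every unit. For $\sigma=+$, this uses $\kappa P^+-\ell=\eta^+P^+$. Thus $\bar C=C$, and~\eqref{eq:upper} gives $x\le x^\sigma$.

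Under condition~(ii), all units share the same $e$, and $e\rho P^{-\sigma}\ge P^\sigma$. The function $\sum_vC_v$ is affine on $[0,e]$ and nondecreasing on $[e,1]$, so its minimum is attained at $0$ or at~$e$. As $E\ge\gamma Q$, we have
\[
AQ-E\le(m-1)\gamma Q\le eBP^{-\sigma}.
\]
Hence $C(0)=O+N=AQ$, and~\eqref{eq:first} gives $Ax\le\sum_vC_v(0)$.

It remains to show that $C(e)=\bar C(e)$, since~\eqref{eq:upper} then gives $Ax\le\sum_vC_v(e)$. This is clear if $Q=P^\sigma$, so let $Q<P^\sigma$. For $\sigma=-$, we then have $E=\gamma Q$, and both sides equal~$E$. For $\sigma=+$, we have $\kappa Q=h/\gamma+\ell$ and $\kappa P^+\ge\ell$, so that
\[
\kappa(AQ+BP^+)\ge mh+\ell(A+B)\ge\kappa E.
\]
Thus $C(1)=\min\{E,AQ+BP^+\}$ and $\bar C(1)=\min\{E,(A+B)P^+\}$ both equal~$E$.

Under either condition, the signal of Step~3 can therefore be followed only if $x\le x^\sigma$. As $x^\star=\min\{x^+,x^-\}$, the proof is complete.
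\end{proof}

\end{document}
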